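# A short proof that optimal play in parity games with costs is PSPACE-complete

Claude

*Autonomous unpublished manuscript*

**Abstract.** Weinert and Zimmermann proved that it is PSPACE-complete to decide whether Player 0 can keep the cost of a parity game with costs within a given bound. We give a short proof of the full theorem, including zero-cost edges and costs written in binary. The upper bound is a backward induction whose table, being monotone, can be stored as one number per vertex. The lower bound uses an increasing sequence of answers from which one answer is missing. We assume only the positional determinacy of parity games and the PSPACE-hardness of QBF.

## 1. The theorem

A *parity game with costs* $G$ consists of a finite directed graph $(V,E)$ without dead ends, a partition of $V$ between Players 0 and 1, an initial vertex $v_I$, a colouring $\Omega:V\to\mathbb N$, and edge costs $w:E\to\mathbb N$. Let $n=|V|$, and let $d$ be the number of odd colours. The owner of the current vertex chooses the next edge, which produces an infinite play $v_0v_1\cdots$.

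A *request* is a time $j$ with $\Omega(v_j)$ odd. Its *answer* is the first time $k>j$ at which $\Omega(v_k)$ is even and larger than $\Omega(v_j)$. Its *response cost* is the total cost of the path $v_j\cdots v_k$, or $\infty$ if there is no answer. Times that are not requests have response cost 0. The cost of a play is the limit superior of its response costs. The cost of a strategy of Player 0 is the supremum of the costs of the plays from $v_I$ consistent with it.

**Theorem (Weinert and Zimmermann [1, §4 and §7]).** *Given $G$ and $b\in\mathbb N$, with all numbers in binary, it is PSPACE-complete to decide whether Player 0 has a strategy of cost at most $b$. The problem remains PSPACE-hard when every edge has cost 1 (finitary parity games) and $b$ is written in unary.*

### Previous work

The only proof I know is that of [1]; see also Weinert's thesis [2]. Later papers [3, 4] quote the theorem, and [4] shows that the problem becomes EXPTIME-complete when negative weights are allowed.

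The upper bound in [1] has four stages.

1. The game is reduced to an exponentially large parity game that records the ages of open requests and counts violations of the bound.
2. That game is stopped at a "dominating cycle". A six-level decomposition of plays shows that the stopped game lasts at most about $(n+1)^6$ moves.
3. Two strategy simulations show that stopping preserves the winner. The stopped game is then evaluated in alternating polynomial time.
4. Binary costs need a further game with "shortcuts", another length analysis and two more simulations.

The proof also relies on the earlier theory of parity games with costs, in order to dispose of large $b$.

### What is new

The contribution of this paper is the proof. We never shorten plays. Instead we cut them into rounds, and solve a single round by a recursion of depth at most $2d+1$ (Lemma 3). This removes the violation counter, the dominating cycles, the shortcuts, both length analyses and all four simulations. One argument covers unary and binary costs, and it uses no earlier result about games with costs. In the hardness proof, all the timing is done by one rule: literal number $\ell$ is requested at time $\ell$ and is due at time $b+\ell$.

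Several ingredients are borrowed. From [1] I take the tracking of ages, the observations that a request is irrelevant while a larger one is open and that smaller ages are better, and the encoding of truth values by timed requests. Rounds and their fixed point follow the "good windows" of [3, 7]. Repeated removal of attractors is standard, and is used for these games in [5, 6].

### Conventions

Fix $b$, and call a request *late* if its response cost exceeds $b$. A play has cost at most $b$ exactly when it has finitely many late requests. We say that Player 0 *wins* such a play of $G$, and that Player 1 wins all other plays. The winner does not depend on any finite prefix. The problem is to decide whether Player 0 has a winning strategy from $v_I$.

A play satisfies the *parity condition* if the largest colour seen infinitely often is even. Equivalently, only finitely many requests are unanswered. We use two classical facts.

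* In a finite parity game, from each vertex one of the players has a positional winning strategy [8, 9]. Such games can therefore be solved in polynomial space, by trying all pairs of positional strategies.
* Deciding the truth of quantified Boolean formulas in prenex conjunctive normal form (QBF) is PSPACE-hard [10].

## 2. Reduction to a single round

A *list* $L$ is a set of entries $(c,a)$, where $c$ is an odd colour of $G$ and $a\in\mathbb N$ is an *age*. It has at most one entry per colour. Write $L+t$ for the list with every age increased by $t$. For an edge $e=(u,v)$, the list $L\cdot e$ is obtained from $L$ in two steps.

1. If $\Omega(u)$ is even, delete all entries of smaller colour. If $\Omega(u)$ is odd and larger than every colour in the list, insert $(\Omega(u),0)$.
2. Add $w(e)$ to every age.

A *round* starts with the empty list and updates it at every move. It ends as soon as a move leaves the list empty (*success*) or with an age above $b$ (*failure*). The next round starts at the vertex just reached, again with the empty list. A round may last forever. A request at time $j$ belongs to the round that contains the move $v_j\to v_{j+1}$.

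**Lemma 1.** *A finite round fails if and only if it contains a late request. A play with an infinite round is won by Player 0 if and only if it satisfies the parity condition.*

*Proof.* Suppose a round fails on arrival at time $k$. An entry of age above $b$ was inserted by some request $j$ of this round, and its age is the cost of $v_j\cdots v_k$. The entry has not been deleted, so $j$ has no answer before time $k$. Hence $j$ is late.

Now let $j$ be a request in a round that does not fail. After step 1 at time $j$, the list has an entry of colour at least $\Omega(v_j)$. This entry cannot be deleted before the play arrives at the answer to $j$. If that answer exists, the response cost is at most the age of the entry on arrival, which is at most $b$. If it does not exist, the list never empties and the round is infinite.

So a successful round has no late request, and in an infinite round the late requests are exactly the unanswered ones. ∎

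For $Y\subseteq V$, define the *one-round game* $H_Y$. Its configurations are all pairs $(u,L)$ of a vertex and a list, with the owner and colour of $u$. A move from $(u,L)$ along $e=(u,v)$ has the following effect.

* If $L\cdot e$ has an age above $b$, Player 1 wins at once.
* If $L\cdot e$ is empty, the game ends. Player 0 wins if $v\in Y$, and Player 1 wins otherwise.
* In all other cases, play continues from $(v,L\cdot e)$.

Infinite plays are decided by the parity condition. An immediate win can be represented by an absorbing vertex of colour 0 or 1, and only finitely many configurations are reachable from any given one. So one of the players wins $H_Y$ from each configuration. Put

$$W_Y(L)=\{v\in V:\text{Player 0 wins }H_Y\text{ from }(v,L)\}.$$

Let $Y_0=V$ and $Y_{i+1}=W_{Y_i}(\emptyset)$. Enlarging $Y$ can only help Player 0, so $Y_0\supseteq Y_1\supseteq\cdots$. Hence $Z=Y_n$ satisfies $Z=W_Z(\emptyset)$.

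**Lemma 2.** *Player 0 wins $G$ from every vertex of $Z$. If $Z$ is empty, Player 1 wins $G$ from every vertex.*

*Proof.* Starting in $Z$, Player 0 plays each round with a winning strategy for $H_Z$. Every finite round then succeeds and ends in $Z$, and an infinite round satisfies the parity condition. She wins by Lemma 1.

Suppose $Z=\emptyset$, and give rank $i$ to the vertices of $Y_i\setminus Y_{i+1}$. In a round that starts at rank $i$, Player 1 uses a winning strategy for $H_{Y_i}$. If some round is infinite, the play violates the parity condition. Otherwise infinitely many rounds fail, because every successful round lowers the rank. In both cases he wins by Lemma 1. ∎

## 3. One round in polynomial space

**Lemma 3.** *Given $G$, $b$ and $Y$, the set $W_Y(\emptyset)$ can be computed in polynomial space.*

*Proof.* Write $W$ for $W_Y$. We need two observations.

**(i) Smaller ages are better:** $W(L)\supseteq W(L+1)\supseteq W(L+2)\supseteq\cdots$.

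Indeed, along any path, the lists that evolve from $L+t$ and from $L+t+1$ have the same colours, and the ages in the first are no larger. So a strategy that wins from $(v,L+t+1)$ also wins from $(v,L+t)$.

**(ii) The colours in the list change only a few times in a round.** Put

$$h(L)=|L|+2\cdot\#\{\text{odd colours of }G\text{ larger than every colour in }L\},$$

so that $h\ge0$ and $h(\emptyset)=2d$. A move that changes the set of colours and leaves the list nonempty decreases $h$. An insertion raises the first term by 1 and lowers the second by at least 2. A deletion that leaves the list nonempty keeps the largest colour, so it lowers the first term and preserves the second.

We compute $W(L+b),W(L+b-1),\dots,W(L)$ in this order. By (i), all the sets computed so far can be stored as one number $T[v]$ per vertex.

> **Solve**$(L)$
>
> Set $T[v]:=-1$ for all $v\in V$.
>
> For $t=b,b-1,\dots,0$:
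>
> 1. Build a parity game $P_t$ on the vertices of $G$, with the same owners and colours. For each edge $e=(u,v)$, let $L'=(L+t)\cdot e$ and apply the first case that fits.
>    * **(a)** $L'$ is empty or has an age above $b$. Then $e$ ends the game, with the winner prescribed by $H_Y$.
>    * **(b)** $L'$ and $L$ have different sets of colours. Then $e$ ends the game, and Player 0 wins iff $v\in\mathrm{Solve}(L')$.
>    * **(c)** $w(e)>0$. Then $e$ ends the game, and Player 0 wins iff $T[v]\ge t+w(e)$.
>    * **(d)** Otherwise $e$ remains an ordinary edge.
> 2. Solve $P_t$. For each $v$ from which Player 0 wins it, set $T[v]:=\max(T[v],t)$.
>
> Return $\{v:T[v]\ge0\}$.

*Correctness.* We show that $\mathrm{Solve}(L)=W(L)$ by induction on $h(L)$. By (ii), the recursive calls have smaller $h$, so they are correct. The loop invariant is that, before iteration $t$,

$$T[v]=\max\bigl(\{-1\}\cup\{s: t<s\le b,\ v\in W(L+s)\}\bigr).$$

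In cases (c) and (d) nothing is inserted or deleted, so $L'=L+t+w(e)$. This list is nonempty and has no age above $b$, so $t+w(e)\le b$. By (i) and the invariant, the test in (c) is therefore equivalent to $v\in W(L')$. In case (d) we have $L'=L+t$.

Thus $P_t$ is the part of $H_Y$ on the configurations $(\cdot,L+t)$, where every move that leaves this part is awarded to the player who wins $H_Y$ after that move. Whoever wins $P_t$ from $v$ also wins $H_Y$ from $(v,L+t)$: follow the winning strategy of $P_t$, and if the play leaves this part, switch to a winning strategy of $H_Y$. So Player 0 wins $P_t$ exactly from $W(L+t)$, and the invariant is preserved. By (i), the returned set is $W(L)$.

*Space.* By (ii), $\mathrm{Solve}(\emptyset)$ has recursion depth at most $2d+1$. Lists passed to recursive calls have ages at most $b$. Each call stores $L$, $t$, $T$ and the status of each edge in $P_t$, which takes $O(|E|+n\log(b+2))$ bits. Each $P_t$ has $n+2$ vertices, counting the two absorbing ones, and is solved in polynomial space. ∎

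**Proof of membership in PSPACE.** Compute $Z$ by $n$ applications of Lemma 3. If $Z=\emptyset$, reject, which is correct by Lemma 2. Otherwise compute, in polynomial time, the attractor $A\supseteq Z$ of vertices from which Player 0 can force a visit to $Z$. She wins from all of $A$, so accept if $v_I\in A$.

If $v_I\notin A$, delete $A$ and repeat. Outside $A$, Player 0 has no edge into $A$ and Player 1 always has an edge avoiding $A$. So $G-A$ has no dead ends, and a winning strategy of Player 0 in $G$ restricts to one in $G-A$. Conversely, if she wins $G-A$ from $v_I$, she wins $G$ by following the same strategy and switching to a winning strategy from $A$ if Player 1 ever enters $A$. The deletion therefore preserves the answer, and there are at most $n$ deletions. ∎

## 4. Hardness

Let $\Phi=Q_1x_1\cdots Q_kx_k\,(C_1\wedge\dots\wedge C_m)$, with $k,m\ge1$ and nonempty clauses. Number the literals $1,\dots,2k$, so that $x_i$ is $2i-1$ and $\neg x_i$ is $2i$. Write $\bar\ell$ for the negation of the literal $\ell$. Put $b=2k+2$.

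The game has layers $0,1,\dots,b+2k$. Every edge has cost 1 and leads to the next layer, or from the last layer back to layer 0. Unspecified colours are 0. Vertices with no specified owner have only one successor.

* **Start.** Layer 0 consists of the initial vertex $v_I$, of colour $4k$.
* **Assignment.** For $1\le i\le k$, layers $2i-1$ and $2i$ contain two disjoint two-vertex paths, one for each literal $\ell\in\{2i-1,2i\}$. The path of $\ell$ has colour $2\ell-1$ in layer $\ell$, and taking it makes $\ell$ true. Each vertex of layer $2i-2$ has an edge to the start of both paths. It belongs to Player 0 if $Q_i=\exists$, and to Player 1 otherwise.
* **Challenge.** Both vertices of layer $2k$ lead to a vertex $z$ of Player 1. Its successors form layer $b$. There is one for each clause, and they belong to Player 0.
* **Answers.** For each literal $\lambda$ there is a path $S_\lambda$ through layers $b+1,\dots,b+2k$, followed by an edge to $v_I$. Its colours are $2,4,\dots,4k$, except that $2\bar\lambda$ is replaced by 0. The vertex of a clause $C$ has an edge to the start of $S_\lambda$ for each $\lambda\in C$.

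The game has $O(k^2+m)$ vertices and can be built in polynomial time.

A *lap* from $v_I$ back to $v_I$ is a play of the usual evaluation game for $\Phi$. The players choose an assignment, Player 1 chooses a clause, and Player 0 chooses a literal $\lambda$ in it.

The lap contains one request for each true literal $\ell$, in layer $\ell$ and of colour $2\ell-1$. If $\ell\ne\bar\lambda$, its answer comes in layer $b+\ell$, at cost $b$. If $\ell=\bar\lambda$, that answer is missing and the next vertex supplies it, at cost $b+1$. Hence

$$\text{a lap contains a late request}\iff\text{the chosen literal }\lambda\text{ is false}.$$

If $\Phi$ is true, Player 0 follows a winning strategy of the evaluation game in every lap, and no request is late. If $\Phi$ is false, Player 1 does so, and every lap contains a late request. So Player 0 has a strategy of cost at most $b$ if and only if $\Phi$ is true. Since $b=2k+2$ can be written in unary, this completes the proof of the theorem. ∎

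## 5. A by-product: memory

The same constructions recover the companion result of [1] that exponential memory is sufficient and, in general, necessary. As in [1], a finite-memory strategy updates its state along each edge, and chooses its move from the current vertex and state.

**Proposition.**

1. *For every $G$ and $b$, the winner has a winning strategy with at most $(b+2)^d$ memory states.*
2. *For each player and each $k\ge1$, there is a game with unit costs and $O(k^2)$ vertices that this player wins for $b=2k+2$, but not with fewer than $2^k$ memory states.*

*Proof.* (1) Use the list of the current round as memory. There are at most $(b+2)^d$ lists with ages at most $b$. In the product of $G$ with this memory, subdivide each failing move by a vertex whose colour is odd and larger than all colours of $G$. Player 0 wins a play of the resulting parity game iff finitely many rounds fail and the underlying play satisfies the parity condition. By Lemma 1, and because every play she wins in $G$ satisfies the parity condition, this holds iff she wins the underlying play. A positional winning strategy in the product is the required strategy.

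(2) Apply Section 4 to the true formula $\forall x_1\cdots\forall x_k\bigwedge_i(x_i\vee\neg x_i)$. Fix a strategy of Player 0 with fewer than $2^k$ states. Whatever its state at the start of a lap, two assignments lead to the same state at $z$. They differ in some $x_i$. When challenged with clause $i$, the strategy picks the same literal after both assignments, and this literal is false under one of them. So Player 1 can cause a late request in every lap.

For Player 1, exchange the owners of all vertices. He now wins by always picking a false literal. If he uses fewer than $2^k$ states, the same argument lets Player 0 make him pick a true literal in every lap. ∎

The upper bound for Player 1 in [1] has an additional factor $n$. The lower bounds in [1] come from separate constructions and have better parameters than part (2). The results of [1] on tradeoffs and on Streett games are separate theorems and are not treated here.
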